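\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem*{theo-intro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tj}{\widetilde{j}}
\newcommand{\lam}{\underline{\lambda}}
\newcommand{\mum}{\underline{\mu}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\pos}{\mathrm{p}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathsf{F}}

\begin{document}

\begin{center}
{\Large\bf A short proof of the fusion formula for wreath products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Poulain d'Andecy showed that the idempotents attached to standard multi-tableaux, in the group ring of the wreath product of a finite group by the symmetric group, are consecutive evaluations of a single rational function. We give a short proof. A telescoping factorization determines each step of the procedure up to a scalar function. This function need not be computed. Comparing the coefficients of the unit element eliminates it, and yields both the regularity and the normalizing constant.
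\end{abstract}

\section{Introduction}

Fusion formulas express idempotents as limits of products of solutions of the Yang--Baxter equation. For the symmetric group $S_n$ they go back to Jucys \cite{Ju}, Cherednik \cite{Ch} and Nazarov \cite{Na}. Molev \cite{Mo} found a version in which the variables are evaluated one at a time, and derived it from the spectrum of the Jucys--Murphy elements.

Poulain d'Andecy \cite{PdA} extended this version to the wreath product $\tG_n$ of an arbitrary finite group $G$ by $S_n$. Each irreducible representation $V_{\lam}$ of $\tG_n$ is a direct sum of subspaces $W_{\cT}$, labelled by the standard multi-tableaux $\cT$ of shape $\lam$, and his result describes the projectors $E_{\cT}\in\C\tG_n$ onto these subspaces. Our purpose is to give a simpler proof of it.

\begin{theo-intro}[\cite{PdA}]
For every standard multi-tableau $\cT$ of shape $\lam$, the following evaluations, performed from left to right, are well defined, and
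\[
E_{\cT}=\frac{1}{\sF^G_{\lam}\,\sF_{\lam}}\,\Phi(u_1,\dots,u_n,\underline{v_1},\dots,\underline{v_n})
\Bigr\rvert_{v_i^{(\alpha)}=\xi^{(\alpha)}_{\pos_i}\ \text{for all }i,\alpha}\ \Bigr\rvert_{u_1=\cc^G_1}\dots\Bigr\rvert_{u_n=\cc^G_n}\ .
\]
\end{theo-intro}

\noindent Here $\Phi$ is a rational function independent of $\cT$, the $\pos_i$ and $\cc^G_i$ are the positions and the rescaled contents of the nodes of $\cT$, and $\sF^G_{\lam}$, $\sF_{\lam}$ are explicit constants. All of these are defined below.

Molev's proof for $S_n$ has two parts. An induction on tableaux relates the last factor of $\Phi$ to the resolvent of the last Jucys--Murphy element, up to an explicit scalar function. A calculation with the contents of a Young diagram then finds the order of vanishing and the leading coefficient of this function. Later proofs, from \cite{IMO} to the recent \cite{JKLMZ}, keep this plan. In \cite{PdA} the calculation is imported as a lemma, and the induction is longer: it treats two cases according to the positions of the nodes, and depends on the explicit action of certain elements $e_{i,j}$ in the representations of $G^n$.

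In the proof given here, the first part becomes a telescoping identity in the group ring (Lemma \ref{lem-fact}), which involves no tableaux and has the same form for every $G$. The second part disappears. The last factor of $\Phi$ does not change the coefficient of the unit element, and this forces the scalar function to have a simple zero with the right leading coefficient (Proposition \ref{prop-step}). We take for granted only the standard description of the subspaces $W_{\cT}$, which is also the starting point of \cite{PdA}, and the classical hook length formula, which \cite{Mo} uses as well. No fusion formula is assumed, not even for $S_n$.

Several ingredients have antecedents. Lemma \ref{lem-fact} is an operator form, for wreath products, of an identity in \cite[Section 3]{Mo} (see also \cite{Na}), and the idea of inverting it factor by factor is taken from \cite{Mo}. A link between the normalizing constants and traces of idempotents was noted for Hecke algebras in \cite{IMO}. The denominator in Proposition \ref{prop-step} is, up to rescaling, the Cauchy transform of Kerov's transition measure \cite{Ke}. This measure was related to Jucys--Murphy elements by Biane \cite{Bi} and, for wreath products, by Hora \cite{Ho}. What appears to be new is the use of the trace to prove the fusion formula itself.

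Sections \ref{sec-def} and \ref{sec-wr} fix the notation for $G$ and $\tG_n$. Section \ref{sec-JM} contains the factorization, and Section \ref{sec-bax} rewrites the factors of $\Phi$. The representation theory we need is recalled in Section \ref{sec-tab}. The Theorem is proved in Section \ref{sec-fus}, and its variant for Abelian groups in Section \ref{sec-abe}.

\paragraph{Notation.} For $x$ in the group ring $\C H$ of a finite group $H$, we write $\tau(x)$ for the coefficient of the unit element in $x$. Thus $|H|\,\tau$ is the character of the regular representation, and $\tau$ is unchanged when $H$ is embedded in a larger group. We apply $\tau$ also to rational functions with values in $\C H$. Permutations are composed from right to left.

\section{Definitions}\label{sec-def}

Let $W_1,\dots,W_m$ be the irreducible representations of the finite group $G$. Let $\di_\nu$ be the dimension of $W_\nu$ and $\varepsilon_\nu\in\C G$ the corresponding primitive central idempotent, so that $\tau(\varepsilon_\nu)=\di_\nu^2/|G|$.

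Let $g^{(1)},\dots,g^{(m)}\in\C G$ be the averages of the conjugacy classes of $G$. The element $g^{(\alpha)}$ acts on $W_\nu$ by a scalar $\xi^{(\alpha)}_\nu$. Since the $g^{(\alpha)}$ span the center of $\C G$, the numbers $\xi^{(1)}_\nu,\dots,\xi^{(m)}_\nu$ determine $\nu$. With $S^{(\alpha)}$ the set of eigenvalues of $g^{(\alpha)}$, put
\[
g^{(\alpha)}(v):=\frac{\prod_{\xi\in S^{(\alpha)}}(v-\xi)}{v-g^{(\alpha)}}\ ,\qquad
f_\nu:=\prod_{\alpha}\ \prod_{\xi\in S^{(\alpha)}\setminus\{\xi^{(\alpha)}_\nu\}}\bigl(\xi^{(\alpha)}_\nu-\xi\bigr)\neq0\ .
\]
On $W_\nu$, the function $g^{(\alpha)}(v)$ acts as the polynomial $\prod_{\xi\in S^{(\alpha)}\setminus\{\xi^{(\alpha)}_\nu\}}(v-\xi)$, which vanishes at all points of $S^{(\alpha)}$ except $\xi^{(\alpha)}_\nu$. Hence $g^{(\alpha)}(v)$ is a polynomial in $v$, and
\begin{equation}\label{eq-eps}
\prod_{\alpha} g^{(\alpha)}\bigl(\xi^{(\alpha)}_\nu\bigr)=f_\nu\,\varepsilon_\nu\ .
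\end{equation}

\section{Wreath product}\label{sec-wr}

Let $\tG_n:=G^n\rtimes S_n$, with the usual inclusion $\tG_{n-1}\subset\tG_n$. For $x\in\C G$, the copy of $x$ in the $i$-th factor of $G^n$ is written $x_i$; thus $\sigma x_i\sigma^{-1}=x_{\sigma(i)}$ for $\sigma\in S_n$. For $i\neq j$, let $(i,j)\in S_n$ be the transposition, and put
\[
e_{i,j}:=\frac1{|G|}\sum_{g\in G}g_i\,g_j^{-1}\ ,\qquad
t_{i,j}:=e_{i,j}\,(i,j)=\frac1{|G|}\sum_{g\in G}g_i\,(i,j)\,g_i^{-1}\ .
\]
Replacing $g$ by $g^{-1}$ shows that $t_{i,j}=t_{j,i}$. Being an average of conjugates, $t_{i,j}$ commutes with the $i$-th copy of $G$, and by symmetry with the $j$-th. It clearly commutes with the other copies. Since $t_{i,j}^2\in\C G^n$, we obtain:
\begin{equation}\label{eq-central}
t_{i,j}\ \text{commutes with }G^n,\qquad t_{i,j}^2\ \text{lies in the center of }\C G^n.
\end{equation}
Consequently, conjugation by any element of the coset $G^n\sigma$ sends $t_{i,j}$ to $t_{\sigma(i),\sigma(j)}$. As $t_{k,l}$ is supported on the coset of $\sigma=(k,l)$, this gives
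\begin{equation}\label{eq-tt}
t_{k,l}\,t_{i,j}=t_{\sigma(i),\sigma(j)}\,t_{k,l}\qquad\text{for }\sigma=(k,l)\,.
\end{equation}

\section{Jucys--Murphy elements}\label{sec-JM}

The Jucys--Murphy elements of $\tG_n$, introduced in \cite{Pu,Wa}, are
\[
\tj_k:=t_{1,k}+\dots+t_{k-1,k}\ ,\qquad k=1,\dots,n\,,
\]
with $\tj_1=0$. By (\ref{eq-tt}), $\tj_k$ commutes with $t_{l,n}$ whenever $k<l<n$.

\begin{lemm}\label{lem-fact}
As rational functions of $u$,
\begin{equation}\label{eq-fact}
u-\tj_n=u\,\Bigl(1-t_{1,n}\,(u-\tj_1)^{-1}\Bigr)\cdots\Bigl(1-t_{n-1,n}\,(u-\tj_{n-1})^{-1}\Bigr)\ .
\end{equation}
\end{lemm}

\begin{proof}
Put $Y_k:=u-t_{1,n}-\dots-t_{k,n}$, so that $Y_0=u$ and $Y_{n-1}=u-\tj_n$. For $i<k<n$, relation (\ref{eq-tt}) reads $t_{i,n}\,t_{k,n}=t_{k,n}\,t_{i,k}$. Hence $Y_{k-1}\,t_{k,n}=t_{k,n}\,(u-\tj_k)$, and
\[
Y_{k-1}\Bigl(1-t_{k,n}\,(u-\tj_k)^{-1}\Bigr)=Y_{k-1}-t_{k,n}=Y_k\ .\qedhere
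\]
\end{proof}

\section{Baxterized elements}\label{sec-bax}

Let $s_i:=(i,i+1)$. The Baxterized elements of \cite{PdA} are
\[
s_i(c,c'):=s_i+\frac{e_{i,i+1}}{c-c'}=\Bigl(1+\frac{t_{i,i+1}}{c-c'}\Bigr)s_i\ .
\]
They define functions $\phi_k$ by $\phi_1(u):=1$ and
\[
\phi_k(u_1,\dots,u_{k-1},u):=s_{k-1}(u,u_{k-1})\,\phi_{k-1}(u_1,\dots,u_{k-2},u)\,s_{k-1}\ .
\]
Conjugation by $s_{k-1}$ turns $t_{i,k-1}$ into $t_{i,k}$ for $i<k-1$, so this recursion is solved by
\begin{equation}\label{eq-phi}
\phi_n(u_1,\dots,u_{n-1},u)=\Bigl(1+\frac{t_{n-1,n}}{u-u_{n-1}}\Bigr)\cdots\Bigl(1+\frac{t_{1,n}}{u-u_1}\Bigr)\ .
\end{equation}
A non-empty product of distinct transpositions $(k,n)$ does not fix $n$. Therefore $\phi_n-1$ is supported outside the subgroup $G^n\rtimes S_{n-1}$, and
\begin{equation}\label{eq-tau-phi}
\tau(\phi_n\,x)=\tau(x)\qquad\text{for all }x\in\C[G^n\rtimes S_{n-1}]\ .
\end{equation}

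\section{Standard $m$-tableaux and idempotents of $\tG_n$}\label{sec-tab}

\subsection{$m$-partitions and $m$-tableaux}

An $m$-partition $\lam=(\lambda^{(1)},\dots,\lambda^{(m)})$ of $n$ is a list of $m$ Young diagrams having $n$ nodes altogether. A standard $m$-tableau $\cT$ of shape $\lam$ numbers these nodes from $1$ to $n$, increasingly along the rows and columns of each diagram. If $k$ stands in row $r$ and column $s$ of $\lambda^{(\nu)}$, its \emph{position} and its \emph{$G$-content} are
\[
\pos(\cT|k):=\nu\ ,\qquad \cc^G(\cT|k):=\frac{s-r}{\di_\nu}\ .
\]
Put $\sF^G_{\lam}:=\prod_\nu f_\nu^{\,|\lambda^{(\nu)}|}$, and let $\sF_{\lam}$ be the product of the hook lengths of all nodes of $\lambda^{(1)},\dots,\lambda^{(m)}$.

By the hook length formula \cite{FRT}, the number of standard tableaux of a single diagram $\lambda$ is $|\lambda|!$ divided by the product of its hook lengths. Distributing the entries among the $m$ diagrams, we find that there are $n!/\sF_{\lam}$ standard $m$-tableaux of shape $\lam$.

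\subsection{The idempotents and their traces}

We use the following facts, due to Pushkarev \cite{Pu}. A detailed account is given in \cite{MS}, where the Jucys--Murphy elements are normalized as $|G|\,\tj_k$.

\begin{itemize}
\item[(a)] The irreducible representations $V_{\lam}$ of $\tG_n$ are labelled by the $m$-partitions of $n$, and $V_{\lam}=\bigoplus W_{\cT}$, summed over the standard $m$-tableaux of shape $\lam$. Each $W_{\cT}$ is a $G^n$-submodule isomorphic to $W_{\pos(\cT|1)}\otimes\dots\otimes W_{\pos(\cT|n)}$, and $\tj_k$ acts on it by the scalar $\cc^G(\cT|k)$.
\item[(b)] Let $E_{\cT}\in\C\tG_n$ be the element acting as the identity on $W_{\cT}$ and as zero on all other summands of all irreducible representations. If $\cU$ is a standard $m$-tableau of size $n-1$, then $E_{\cU}$ is the sum of the $E_{\cV}$ over the standard $m$-tableaux $\cV$ obtained from $\cU$ by adding a node numbered $n$. (This is the branching rule.)
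\end{itemize}

The regular character takes the value $\dim V_{\lam}\cdot\dim W_{\cT}$ on $E_{\cT}$. By (a), we have $\dim W_{\cT}=\prod_k\di_{\pos(\cT|k)}$ and $\dim V_{\lam}=(n!/\sF_{\lam})\dim W_{\cT}$. Dividing by $|\tG_n|=n!\,|G|^n$ gives
\begin{equation}\label{eq-tau-E}
\tau(E_{\cT})=\frac1{\sF_{\lam}}\prod_{k=1}^n\frac{\di_{\pos(\cT|k)}^2}{|G|}\neq0\ .
\end{equation}

\section{Fusion formula}\label{sec-fus}

With $\underline{v_i}=(v_i^{(1)},\dots,v_i^{(m)})$, the rational function of \cite{PdA} is
\[
\Phi(u_1,\dots,u_n,\underline{v_1},\dots,\underline{v_n}):=\phi_n(u_1,\dots,u_n)\cdots\phi_2(u_1,u_2)\,\phi_1(u_1)\,\prod_{i=1}^n\prod_{\alpha}g_i^{(\alpha)}\bigl(v_i^{(\alpha)}\bigr)\ .
\]
Fix a standard $m$-tableau $\cT$ of shape $\lam$ and size $n$, and abbreviate $\pos_k:=\pos(\cT|k)$ and $\cc^G_k:=\cc^G(\cT|k)$. For $n\geq1$, deleting the node $n$ from $\cT$ leaves a standard $m$-tableau $\cU$, of shape $\mum$. Put $E:=E_{\cU}\,(\varepsilon_{\pos_n})_n$. By (a) and (b),
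\begin{equation}\label{eq-E}
E=\sum_{\cV}E_{\cV}\ ,
\end{equation}
where, from now on, $\cV$ runs over the standard $m$-tableaux obtained from $\cU$ by adding the node $n$ \emph{in position $\pos_n$}. One of them is $\cT$. The numbers $a_{\cV}:=\cc^G(\cV|n)$ are pairwise distinct, because the nodes that can be added to a Young diagram lie on different diagonals.

\begin{theo}\label{theo-fus}
The following consecutive evaluations are well defined, and
\[
\Phi(u_1,\dots,u_n,\underline{v_1},\dots,\underline{v_n})
\Bigr\rvert_{v_i^{(\alpha)}=\xi^{(\alpha)}_{\pos_i}\ \text{for all }i,\alpha}\ \Bigr\rvert_{u_1=\cc^G_1}\dots\Bigr\rvert_{u_n=\cc^G_n}=\sF^G_{\lam}\,\sF_{\lam}\,E_{\cT}\ .
\]
\end{theo}

\begin{proof}
By (\ref{eq-eps}), evaluating the variables $v_i^{(\alpha)}$ turns the last product in $\Phi$ into $\sF^G_{\lam}\,(\varepsilon_{\pos_1})_1\cdots(\varepsilon_{\pos_n})_n$. It remains to show that
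\[
\phi_n\cdots\phi_1\,(\varepsilon_{\pos_1})_1\cdots(\varepsilon_{\pos_n})_n\Bigr\rvert_{u_1=\cc^G_1}\dots\Bigr\rvert_{u_n=\cc^G_n}=\sF_{\lam}\,E_{\cT}\ .
\]
For $n=0$ both sides equal $1$. Let $n\geq1$. The denominators of $\phi_n$ are the $u_n-u_k$, so $\phi_n$ is regular at the first $n-1$ evaluations. By induction, these evaluations give $\sF_{\mum}\,\phi_n(\cc^G_1,\dots,\cc^G_{n-1},u_n)\,E$. By Proposition \ref{prop-step} below, the last evaluation is defined and gives $\sF_{\mum}\,\tau(E)\,\tau(E_{\cT})^{-1}E_{\cT}$. Finally $\tau(E)=\tau(E_{\cU})\,\di_{\pos_n}^2/|G|$, so $\tau(E)/\tau(E_{\cT})=\sF_{\lam}/\sF_{\mum}$ by (\ref{eq-tau-E}).
\end{proof}

\begin{prop}\label{prop-step}
Let $\phi(u):=\phi_n(\cc^G_1,\dots,\cc^G_{n-1},u)$. Then
\begin{equation}\label{eq-step}
\phi(u)\,E=\tau(E)\ \frac{\sum_{\cV}E_{\cV}/(u-a_{\cV})}{\sum_{\cV}\tau(E_{\cV})/(u-a_{\cV})}\ .
\end{equation}
In particular, $\phi(u)E$ is regular at $u=\cc^G_n$, with value $\tau(E)\,\tau(E_{\cT})^{-1}E_{\cT}$.
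\end{prop}

\begin{proof}
Multiply (\ref{eq-fact}) on the right by $E_{\cV}$. For $k<n$ we have $\tj_kE_{\cV}=\cc^G_kE_{\cV}$, and $\tj_k$ commutes with $t_{k+1,n},\dots,t_{n-1,n}$. Going through the factors from right to left, we may therefore replace each $\tj_k$ by $\cc^G_k$:
\[
(u-a_{\cV})\,E_{\cV}=u\,\Bigl(1-\frac{t_{1,n}}{u-\cc^G_1}\Bigr)\cdots\Bigl(1-\frac{t_{n-1,n}}{u-\cc^G_{n-1}}\Bigr)E_{\cV}\ .
\]
Now multiply on the left by $\phi(u)$, written as in (\ref{eq-phi}). The factors pair off from the middle outwards. The $k$-th pair gives $1-t_{k,n}^2/(u-\cc^G_k)^2$. By (\ref{eq-central}), this commutes with the remaining factors, and it acts by a scalar on the irreducible $G^n$-module $W_{\cV}\cong W_{\pos_1}\otimes\dots\otimes W_{\pos_n}$. This module is the same for all $\cV$. So there is a scalar rational function $\psi(u)$, independent of $\cV$, such that $(u-a_{\cV})\,\phi(u)\,E_{\cV}=\psi(u)\,E_{\cV}$. By (\ref{eq-E}),
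\begin{equation}\label{eq-psi}
\phi(u)\,E=\psi(u)\sum_{\cV}\frac{E_{\cV}}{u-a_{\cV}}\ .
\end{equation}
Apply $\tau$. Since $E\in\C[G^n\rtimes S_{n-1}]$, formula (\ref{eq-tau-phi}) gives
\[
\tau(E)=\psi(u)\sum_{\cV}\frac{\tau(E_{\cV})}{u-a_{\cV}}\ .
\]
As $\tau(E)\neq0$, we may divide (\ref{eq-psi}) by this equality, which proves (\ref{eq-step}).

Multiply the numerator and the denominator in (\ref{eq-step}) by $u-a_{\cT}$. Because the $a_{\cV}$ are distinct, both become regular at $u=a_{\cT}=\cc^G_n$, with values $E_{\cT}$ and $\tau(E_{\cT})\neq0$. The last assertion follows.
\end{proof}

\noindent\textbf{Remark.} The proof is now complete. The hook length formula served only to identify the ratio $\tau(E)/\tau(E_{\cT})$, which equals $\psi'(\cc^G_n)$ by (\ref{eq-psi}). A reader who prefers not to quote it can compute $\psi$ instead, in the manner of \cite{Mo}. Put $\di:=\di_{\pos_n}$, $x:=\di u$ and $\mu:=\mu^{(\pos_n)}$, with column lengths $\mu'_j$, and let $n$ stand in row $r$ and column $s$. By the Schur orthogonality relations, $t_{k,n}^2=e_{k,n}^2$ acts on $W_{\cT}$ by $\di^{-2}$ if $\pos_k=\pos_n$, and by $0$ otherwise. Telescoping along the rows $i<r$, and then along what remains of the columns $j<s$, gives
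\begin{align*}
\psi(u)&=u\prod_{(i,j)\in\mu}\Bigl(1-\frac1{(x-j+i)^2}\Bigr)\\
&=(u-\cc^G_n)\prod_{i<r}\Bigl(1-\frac1{x-\mu_i+i}\Bigr)\prod_{j<s}\Bigl(1+\frac1{x-j+\mu'_j}\Bigr)\ .
\end{align*}
At $x=s-r$, each factor of the last two products becomes $(h+1)/h$, where $h$ is the hook length in $\mu$ of the node $(i,s)$ or $(r,j)$. These are exactly the hooks that grow when $(r,s)$ is added, so $\psi'(\cc^G_n)=\sF_{\lam}/\sF_{\mum}$.

\paragraph{Example.} Let $G$ be arbitrary, and let $\lam$ consist of the single diagram $(2,2)$ in position $\nu$. Then $\cc^G_4=\cc^G_1=0$, so $\phi(u)$ has a pole at the point of evaluation. The tableaux $\cV$ are $\cT_+$, $\cT$ and $\cT_-$, of shapes $(3,1)$, $(2,2)$ and $(2,1,1)$. The corresponding values of $\di_\nu a_{\cV}$ are $2,0,-2$, and those of $\tau(E_{\cV})/\tau(E)$ are $\frac38,\frac14,\frac38$. With $x=\di_\nu u$, formula (\ref{eq-step}) becomes
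\[
\phi(u)\,E=\frac{x(x+2)\,E_{\cT_+}+(x^2-4)\,E_{\cT}+x(x-2)\,E_{\cT_-}}{x^2-1}\ .
\]
At $u=0$ this equals $4E_{\cT}$, in agreement with $\sF_{\lam}/\sF_{\mum}=12/3$.

\section{The case of an Abelian group}\label{sec-abe}

The elements $g^{(\alpha)}$ entered the proof only through (\ref{eq-eps}). That identity holds, with the same proof, for any finite family of central elements of $\C G$ whose eigenvalues separate $W_1,\dots,W_m$. So Theorem \ref{theo-fus} holds for every such family, with $\Phi$ and $\sF^G_{\lam}$ built from it.

In particular, let $G$ be a product of cyclic groups of orders $k_1,\dots,k_N$, and take for $g^{(1)},\dots,g^{(N)}$ generators of the factors. Then $S^{(\alpha)}$ consists of all $k_\alpha$-th roots of unity, and
\[
g^{(\alpha)}(v)=\sum_{i=0}^{k_\alpha-1}v^{k_\alpha-1-i}\bigl(g^{(\alpha)}\bigr)^i\ ,\qquad f_\nu=\prod_{\alpha=1}^N\frac{k_\alpha}{\xi^{(\alpha)}_\nu}\ .
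\]
This gives the simplified fusion formula in the last section of \cite{PdA}.

\begin{thebibliography}{JKLMZ}

\bibitem[Bi]{Bi} P. Biane, \emph{Representations of symmetric groups and free probability}, Adv. Math. 138 (1998), 126--181.

\bibitem[Ch]{Ch} I. Cherednik, \emph{On special bases of irreducible finite-dimensional representations of the degenerate affine Hecke algebra}, Funct. Anal. Appl. 20 (1986), 76--78.

\bibitem[FRT]{FRT} J. S. Frame, G. de B. Robinson and R. M. Thrall, \emph{The hook graphs of the symmetric group}, Canad. J. Math. 6 (1954), 316--324.

\bibitem[Ho]{Ho} A. Hora, \emph{Jucys--Murphy elements for wreath products and their application to dynamical random multi-diagrams}, arXiv:2602.14532.

\bibitem[IMO]{IMO} A. P. Isaev, A. I. Molev and A. F. Os'kin, \emph{On the idempotents of Hecke algebras}, Lett. Math. Phys. 85 (2008), 79--90; arXiv:0804.4214.

\bibitem[JKLMZ]{JKLMZ} N. Jing, I. Kashuba, M. Liu, A. Molev and J. Zhang, \emph{Fusion procedure for the Hecke--Clifford superalgebra}, arXiv:2611.39520.

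\bibitem[Ju]{Ju} A. Jucys, \emph{On the Young operators of the symmetric group}, Lietuvos Fizikos Rinkinys 6 (1966), 163--180.

\bibitem[Ke]{Ke} S. Kerov, \emph{Transition probabilities for continual Young diagrams and the Markov moment problem}, Funct. Anal. Appl. 27 (1993), 104--117.

\bibitem[MS]{MS} A. Mishra and M. K. Srinivasan, \emph{On the representation theory of $G\sim S_n$}, arXiv:1504.04685.

\bibitem[Mo]{Mo} A. I. Molev, \emph{On the fusion procedure for the symmetric group}, Rep. Math. Phys. 61 (2008), 181--188; arXiv:math/0612207.

\bibitem[Na]{Na} M. Nazarov, \emph{Yangians and Capelli identities}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 139--163.

\bibitem[PdA]{PdA} L. Poulain d'Andecy, \emph{Fusion procedure for wreath products of finite groups by the symmetric group}, arXiv:1301.4399.

\bibitem[Pu]{Pu} I. A. Pushkarev, \emph{On the representation theory of wreath products of finite groups and symmetric groups}, J. Math. Sci. 96 (1999), 3590--3599.

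\bibitem[Wa]{Wa} W. Wang, \emph{Vertex algebras and the class algebras of wreath products}, Proc. London Math. Soc. 88 (2004), 381--404; arXiv:math/0203004.

\end{thebibliography}

\end{document}
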